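\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\Dx}{\operatorname{D}}
\newcommand{\rc}{{\operatorname{rc}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\begin{document}

\title[Hardian amplitude and phase]{An Elementary Construction of Hardian
Amplitude and Phase Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven proved Boshernitzan's
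conjecture that an oscillatory second-order linear differential equation over a
Hardy field has an amplitude and a phase in a Hardy field extension. Their proof
rests on the newtonianity of maximal Hardy fields. We give a short proof of this
theorem, and of their sharp conditions for uniqueness, using only calculus and
the classical closure properties of Hardy fields.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A linear differential equation with very regular coefficients may well have
oscillating solutions. In order two, and for coefficients in a Hardy field, the
main theorem of \cite{Rev} says that one cosine accounts for all of this
oscillation: the amplitude and the phase can again be taken in a Hardy field.
Here we give an elementary proof.

Let $\cC$ be the ring of germs at $+\infty$ of continuous real-valued functions,
$\cC^n$ the subring of germs of $n$-times continuously differentiable functions,
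and $\cC^{<\infty}:=\bigcap_n\cC^n$. Inequalities between germs are meant to
hold \emph{eventually}, that is, for all large arguments. A germ $y\in\cC$ is
\emph{non-oscillating} if $y>0$, $y=0$, or $y<0$ (equivalently, $y$ is zero or a
unit), and otherwise it \emph{oscillates}. A \emph{Hardy field} is a subfield of
$\cC^{<\infty}$ closed under differentiation. Given a Hardy field $H$, a germ is
\emph{$H$-hardian} if some maximal Hardy field extending $H$ contains it, and
\emph{perfectly $H$-hardian} if all of them do.

\emph{For the rest of the introduction we fix a Hardy field $H$ and $f\in H$.}
Let $V\subseteq\cC^{<\infty}$ be the two-dimensional $\R$-linear space of
solutions of
\begin{equation}\tag{$\ast$}\label{eq:ast}
Y''+fY\ =\ 0.
\end{equation}
We say that $f$ \emph{generates oscillation} if some $y\in V$ oscillates. A pair
$(g,\phi)$ of germs in $\cC^1$ \emph{parametrizes} $V$ if
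\[
g>0,\qquad \phi\to+\infty,\qquad V\ =\ \big\{cg\cos(\phi+d):\ c,d\in\R\big\}.
\]
The pairs $(cg,\phi+d)$ with $c\in\R^>$, $d\in\R$ are said to be
\emph{equivalent} to $(g,\phi)$. A pair is called (perfectly) $H$-hardian if
both of its components are. The following are Theorems~A and~B of \cite{Rev}.

\begin{theoremA}
If $f$ generates oscillation, then some $H$-hardian pair parametrizes $V$. For
every such pair $(g,\phi)$, a single Hardy field extension of $H$ contains both
$g$ and $\phi$, and $g^2\phi'\in\R^>$.
\end{theoremA}

\noindent
Write $h^\dagger:=h'/h$, and let $H^{>\R}$ be the set of germs in $H$ that tend
to $+\infty$.

\begin{theoremB}
Let $f$ generate oscillation, and let $H$ satisfy one of the following:
\begin{enumerate}
\item[\textup{(a)}] for some $\lambda\in H$ we have
$\abs{\lambda-p^{\dagger\dagger}}\le p^\dagger/n$ whenever $p\in H^{>\R}$,
$n\ge1$;
\item[\textup{(b)}] whenever $\omega\in H$ and $\omega/4$ generates oscillation,
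some $p\in H^{>\R}$ satisfies
$2(p^{\dagger\dagger})'-(p^{\dagger\dagger})^2+(p^\dagger)^2\le\omega$.
\end{enumerate}
Then the $H$-hardian pairs parametrizing $V$ are all equivalent, and they are
perfectly $H$-hardian.
\end{theoremB}

\noindent
The absolute value in (a) is not printed in \cite{Rev}, but it is intended:
there (a) is said to mean that $H$ is not $\lambda$-free, and without the
absolute value $\lambda=-1$ would work for every $H$. We also prove the version
of these theorems for general equations of order two, \cite[Theorem~5.1]{Rev},
and the sharpness of (a) and (b).

Here is the idea. The squared amplitudes are the germs $u=y_1^2+y_2^2$ with
$y_1,y_2$ a basis of $V$, and they make the expression
\[
I(h)\ :=\ \tfrac12hh''-\tfrac14(h')^2+fh^2
\]
constant. Let $H$ be real closed. To adjoin a solution $u$ of such a
second-order equation to $H$, it is enough that $u-h$ does not oscillate for any
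$h\in H$. Now each $h>0$ in $H$ determines a family of positive definite
quadratic forms on $V$, which is monotone because $I(h)$ is. This yields a
trichotomy. If $I(h)\to0$, then $h/u\to0$ for all $u$. If $I(h)\to\infty$, then
$h/u\to\infty$ for all $u$. In the remaining case the forms converge, and their
limit singles out one $u$, which $h$ approaches without oscillating around it.
Up to a constant factor this $u$ does not depend on $h$, and Theorem~A follows.

\subsection*{Earlier work}
Boshernitzan conjectured a case of Theorem~A in
\cite[\S20, Conjecture~4]{Bos82}, and announced the general statement without
proof in \cite[Theorem~5.4]{Bos87}. The only proof we know of is that of
Aschenbrenner, van den Dries, and van der Hoeven~\cite{Rev}. It factors the
operator in \eqref{eq:ast} over the algebraic closure of a maximal Hardy field,
using their theorem that such fields are $\omega$-free and newtonian
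\cite{Max,Omega}, together with the theory in their book \cite{ADH}. None of this
is used below. Apart from calculus and basic algebra we rely only on
Proposition~\ref{prop:classical}. In exchange, our method is confined to order
two.

Most of our tools are old. The adjunction criterion of Section~\ref{sec:adjoin}
adapts the usual argument for first-order equations \cite[Theorem~2]{Ros}; for
arguments of this kind in order two see \cite{Bos87} and \cite[Section~2]{LMS}.
The linear equation satisfied by $y_1^2+y_2^2$ is Appell's \cite{Appell}, and
Hartman \cite{Hartman} studied the monotonicity of such sums. The forms
$Q_{h,t}$ of Section~\ref{sec:forms} generalize the Sonin--P\'olya energy and
the Ermakov--Lewis invariant \cite{Lewis}; compare also Lazer's stability
criterion \cite{Lazer}. Their monotonicity is an analogue of the Tait--Kneser
theorem on osculating circles (see \cite{BJT}), which suggested our argument.
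The substitution in Lemma~\ref{lem:WKB} is that of Liouville and Green. What we
believe to be new is the trichotomy (Proposition~\ref{prop:trichotomy}) and its
use to construct hardian amplitudes. For Liouville closed $H$, the situation
where all amplitudes are $H$-hardian was found earlier in
\cite[Corollaries~7.15, 7.17]{Omega}.

\subsection*{Organization of the paper}
Section~\ref{sec:adjoin} contains the adjunction criterion, and
Section~\ref{sec:forms} some identities. Theorem~A is proved in
Section~\ref{sec:existence} and Theorem~B in Section~\ref{sec:uniqueness}.
Section~\ref{sec:sharp} treats sharpness.

\subsection*{Notations and conventions}
A germ and its representatives share a name. For germs $y,z$ we write
$y\preceq z$ if $\abs{y}\le c\abs{z}$ for some $c\in\R^>$, and $y\asymp z$ if
$y\preceq z\preceq y$. For a unit $z$, we write $y\prec z$ if $y/z\to0$, and
$y\sim z$ if $y/z\to1$. We call $y$, $z$ \emph{comparable} if $y-z$ is
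non-oscillating, and $y$ \emph{integrable} if $\int^{\infty}\abs{y}<\infty$.
For an ordered field $H$ we put $H^>:=\{h\in H:h>0\}$.

\section{Adjoining Germs to Hardy Fields}\label{sec:adjoin}

\noindent
\emph{In this section $H$ is a Hardy field.} Each $h\in H$ is eventually
monotone. Hence $h$ has a limit in $[-\infty,+\infty]$, and $h'$ is integrable
iff $h\preceq1$. The following facts are classical; see
\cite[Theorems~1 and~2]{Ros}.

\begin{prop}\label{prop:classical}
The germs in $\cC$ that are algebraic over $H$ form a real closed Hardy
field~$H^\rc$. If $h\in H$, then $\exp h$ and all antiderivatives of $h$ are
$H$-hardian.
\end{prop}

\noindent
Thus every maximal Hardy field contains $\R$, is real closed, and is closed
under $\exp$ and integration. The same then holds for the Hardy field $\Ex(H)$
of perfectly $H$-hardian germs. Note that $H$, $H^\rc$, and $\Ex(H)$ have the
same maximal Hardy field extensions.

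\begin{lemma}\label{lem:adjoin}
Let $K$ be a subfield of $\cC^1$ and $v\in\cC^1$. Suppose the ring $K[v]$
contains $v'$ and the derivatives of all elements of $K$. Then $K[v]$ is
contained in a Hardy field.
\end{lemma}
\begin{proof}
The ring $K[v]$ is closed under differentiation, so it suffices to show that
each of its elements is zero or a unit of $\cC$. It is enough to consider $P(v)$
for monic irreducible $P\in K[Z]$. The discriminant of $P$ is a nonzero element
of $K$, so it eventually has no zeros. By the Implicit Function Theorem the real
roots of $P$ are therefore eventually given by germs $\theta_1<\dots<\theta_r$
in $\cC^1$, where $r\ge0$. We show that $v$ is comparable with each
$\theta=\theta_j$; then $P(v)$ is zero or a unit.

The ring $L:=K[\theta]\cong K[Z]/(P)$ is a subfield of $\cC$, and
$(\partial P/\partial Z)(\theta)\ne0$. Differentiating $P(\theta)=0$ gives
$\theta'\in L[v]$. So for $w:=v-\theta$ we have $w'\in L[v]=L[w]$, and thus
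$w'=c+\tau w$ with $c\in L$, $\tau\in\cC$. Put $\rho:=\exp(-\int\tau)$. Then
$(\rho w)'=\rho c$ is non-oscillating. Hence $\rho w$ is eventually constant or
eventually strictly monotone, and $w$ is non-oscillating.
\end{proof}

\begin{cor}\label{cor:adjoin}
Let $H$ be real closed and $u\in\cC^2$, $u>0$. If $uu''\in H[u,u']$ and $u$ is
comparable with every $h\in H^>$, then $u$ is $H$-hardian.
\end{cor}
\begin{proof}
Monic irreducible polynomials over $H$ have the form $Z-h$ or
$(Z-h_1)^2+h_2^2$ with $h_2\ne0$. So every nonzero element of $H[u]$ is a unit
of $\cC$, and $K:=H(u)$ is a subfield of $\cC^1$. Apply
Lemma~\ref{lem:adjoin} with $v:=u'$.
\end{proof}

\section{Amplitudes and Quadratic Forms}\label{sec:forms}

\noindent
\emph{In this section $f\in\cC^{<\infty}$ generates oscillation.} We represent
$f$ by a $\cC^1$-function on some half-line, and the elements of $V$ by
solutions of \eqref{eq:ast} on that half-line; $t$ ranges over large real
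numbers. Put
\[
R(z)\ :=\ f+z'+z^2\qquad(z\in\cC^1).
\]
For $h>0$ in $\cC^2$ and $\theta\in\cC^1$, expanding gives
\begin{equation}\label{eq:IR}
I(h)\ =\ h^2R\big(\tfrac12h^\dagger\big),\qquad
I(h)+h\theta'+\theta^2\ =\ h^2R\big(\tfrac12h^\dagger+\theta/h\big).
\end{equation}
Hence for $w>0$ in $\cC^2$, with $\theta:=hw^\dagger$ and $\delta$ the
derivation $v\mapsto hv'$,
\begin{equation}\label{eq:Ihw}
I(hw^2)\ =\ w^4\big(I(h)+h\theta'+\theta^2\big)\ =\ w^4I(h)+w^3\delta^2(w).
\end{equation}

\subsection*{Squared amplitudes}
Let
\[
U\ :=\ \{y_1^2+y_2^2:\ \text{$y_1,y_2$ is a basis of $V$}\}.
\]
Each $u\in U$ is positive, and $U$ contains the \emph{ray} $\R^>u$.

\begin{lemma}\label{lem:pairs}
If $(g,\phi)$ parametrizes $V$, then $g^2\in U$, $g^2\phi'\in\R^>$, and
$I(g^2)=(g^2\phi')^2$. Every $u\in U$ equals $g^2$ for some such pair.
\end{lemma}
\begin{proof}
If $(g,\phi)$ parametrizes $V$, then $g\cos\phi$, $g\sin\phi$ is a basis of $V$.
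Its Wronskian $g^2\phi'$ is a nonzero constant, and is positive as
$\phi\to+\infty$. In particular $g,\phi\in\cC^{<\infty}$. Substituting
$ge^{i\phi}$ in \eqref{eq:ast} gives $g''+fg=g(\phi')^2$, so
$I(g^2)=g^3(g''+fg)=(g^2\phi')^2$.

Conversely, let $y_1,y_2$ be a basis of $V$, ordered so that its Wronskian is
positive. Write $y_1+iy_2=ge^{i\phi}$ with $g,\phi\in\cC^1$, $g>0$. Then
$\phi'>0$ and $V$ consists of the germs $cg\cos(\phi+d)$. One of these
oscillates, so $\phi\to+\infty$.
\end{proof}

\noindent
In particular, every nonzero $y\in V$ oscillates, and for $u\in U$ we have
$I(u)\in\R^>$ and $1/u$ is not integrable. The formula
$\phi'=\sqrt{I(g^2)}/g^2$ is unaffected by multiplying $g$ with a positive
constant. In view of Proposition~\ref{prop:classical} this gives:

\begin{cor}\label{cor:pairs}
The map $(g,\phi)\mapsto g^2$ induces a bijection between the equivalence
classes of pairs parametrizing $V$ and the rays in $U$. A maximal Hardy field
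that contains one of $g$, $g^2$, $\phi$ contains all three.
\end{cor}

\subsection*{Quadratic forms on the solution space}
Let $e_t\in V$ be the solution with $e_t(t)=0$ and $e_t'(t)=1$. For a quadratic
form $Q$ on $V$ put $u_Q(t):=Q(e_t)$. If $y_1,y_2$ is a basis of $V$ with
Wronskian $W$, then $e_t=\big(y_1(t)y_2-y_2(t)y_1\big)/W$. So if this basis is
orthonormal for $Q$, then $u_Q=(y_1/W)^2+(y_2/W)^2$. Consequently
\[
U\ =\ \{u_Q:\ \text{$Q$ is a positive definite quadratic form on $V$}\}.
\]

\begin{lemma}\label{lem:rigid}
Let $u=u_Q$ and $\tilde u=u_{\tilde Q}$ with $Q$, $\tilde Q$ positive definite.
Then $\tilde u\asymp u$. If $\tilde u/u$ has a limit $c\in[0,+\infty]$, then
$c\in\R^>$ and $\tilde Q=cQ$, so $\tilde u=cu$.
\end{lemma}
\begin{proof}
Each of $Q$, $\tilde Q$ is bounded by a multiple of the other, so
$\tilde u\asymp u$. Let $0\ne y\in V$. At each of the arbitrarily large zeros
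$t$ of $y$ we have $e_t=y/y'(t)$, and thus $\tilde u(t)/u(t)=\tilde Q(y)/Q(y)$.
So a limit $c$ must equal $\tilde Q(y)/Q(y)$ for all such $y$.
\end{proof}

\noindent
For $h>0$ in $\cC^3$ we define quadratic forms $Q_{h,t}$ on $V$ by
\[
Q_{h,t}(y)\ :=\ \Big(h(y')^2-h'yy'+\big(\tfrac12h''+fh\big)y^2\Big)(t).
\]
With all functions on the right evaluated at $t$, we have
\begin{align}
Q_{h,t}(e_t)\ &=\ h, \label{eq:eval}\\
Q_{h,t}(y)\ &=\ \frac{(hy'-\frac12h'y)^2+I(h)y^2}{h}, \label{eq:square}\\
\frac{d}{dt}Q_{h,t}(y)\ &=\ \big(\tfrac12h'''+2fh'+f'h\big)y^2\ =\
\frac{I(h)'}{h}\,y^2. \label{eq:deriv}
\end{align}
The first two identities are immediate. For the third, differentiate and use
$y''=-fy$; the terms in $(y')^2$ and $yy'$ cancel. Thus $Q_{h,t}$ is positive
definite where $I(h)>0$, and it increases or decreases together with $I(h)$.

\section{Existence of Hardian Amplitude and Phase}\label{sec:existence}

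\noindent
\emph{In this section $H$ is a real closed Hardy field and $f\in H$ generates
oscillation.}

\subsection*{Consequences of Sturm comparison}
The first lemma is Sturm's Comparison Theorem in Riccati form.

\begin{lemma}\label{lem:Sturm}
$R(z)>0$ for all $z\in H$.
\end{lemma}
\begin{proof}
Otherwise $R(z)\le0$, since $R(z)\in H$. Take $y\in V$ and large zeros $a<b$ of
$y$ with $y>0$ on $(a,b)$, and put $\rho:=\exp\int z$. Then $(y'-zy)\rho$ is
positive at $a$ and negative at $b$. But its derivative $-R(z)y\rho$ is
nonnegative on $[a,b]$.
\end{proof}

\noindent
Next we show that multiplying $h$ by a small power of $I(h)$ does not change the
limiting behavior of $I(h)$.

\begin{lemma}\label{lem:room}
Let $h\in H^>$ and $F:=I(h)$. Then
\[
F>0,\qquad \abs{hF^\dagger}<4\sqrt F,\qquad I\big(hF^{-1/16}\big)\asymp F^{7/8}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:Sturm} and \eqref{eq:IR}, applied to $\theta$ and $-\theta$, give
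$F>0$ and
\[
\abs{h\theta'}\ <\ F+\theta^2\qquad\text{for all $\theta\in H$.}
\]
Taking $\theta=\sqrt F$ yields $\abs{hF^\dagger}<4\sqrt F$. Now take
$\theta=hF^\dagger$. Then $\theta^2<16F$, so $\abs{h\theta'}<17F$. By
\eqref{eq:Ihw} with $w=F^{-1/32}$,
\[
I\big(hF^{-1/16}\big)\ =\
F^{-1/8}\Big(F-\frac{h\theta'}{32}+\frac{\theta^2}{32^2}\Big),
\]
and the last factor lies between $\frac{15}{32}F$ and $2F$.
\end{proof}

\subsection*{The trichotomy}
We can now compare the elements of $H^>$ with those of $U$.

\begin{prop}\label{prop:trichotomy}
Let $h\in H^>$.
\begin{enumerate}
\item[\textup{(i)}] If $I(h)\succ1$, then $h\succ u$ for all $u\in U$.
\item[\textup{(ii)}] If $I(h)\prec1$, then $h\prec u$ for all $u\in U$.
\item[\textup{(iii)}] If $I(h)\asymp1$, then some $u\in U$ is comparable with
$h$ and satisfies $u\sim h$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $F:=I(h)$ and $k:=hF^{-1/16}\in H^>$. Suppose $F\succ1$. Then $k\prec h$,
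and $I(k)\to+\infty$ by Lemma~\ref{lem:room}. Take $a$ such that $k$, $I(k)$,
$I(k)'$ are positive on $[a,+\infty)$. By \eqref{eq:square} the form
$Q:=Q_{k,a}$ is positive definite, and by \eqref{eq:deriv} we have
$Q_{k,t}\ge Q$ for $t\ge a$. Evaluating at $e_t$ gives $k\ge u_Q$, by
\eqref{eq:eval}. Hence $h\succ u_Q$, and (i) follows from
Lemma~\ref{lem:rigid}. If $F\prec1$, then $k\succ h$, and $I(k)$ is positive and
eventually decreases to $0$. The same argument now gives $k\le u_Q$, which
proves (ii).

Suppose $F\asymp1$. Then $\log F$ is bounded and eventually monotone, so
$F^\dagger$ is integrable. For $0\ne y\in V$, \eqref{eq:square} and
\eqref{eq:deriv} give
\[
\Big|\frac{d}{dt}\log Q_{h,t}(y)\Big|\ \le\ \abs{F^\dagger(t)},
\]
so $Q_{h,t}(y)$ has a finite positive limit as $t\to+\infty$. By polarization
the forms $Q_{h,t}$ converge to a positive definite form $Q$, and then
$Q_{h,t}(y)/Q(y)\to1$ uniformly in $y\ne0$. Taking $y=e_t$ gives $h\sim u_Q$.

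If $F'=0$, then eventually $Q_{h,t}=Q$, so $h=u_Q$. Otherwise $F'$ has no zeros
on some half-line $[a,+\infty)$. The zeros of any nonzero $y\in V$ are isolated,
so by \eqref{eq:deriv}, $Q_{h,t}(y)$ is strictly monotone on this half-line.
Hence $Q_{h,t}(y)\ne Q(y)$ for all $t\ge a$ and all $y\ne0$. Taking $y=e_t$
gives $h(t)\ne u_Q(t)$ for $t\ge a$. In both cases $u_Q$ is comparable with $h$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
If $I(k)\asymp1$ for some $k\in H^>$, then the $H$-hardian elements of $U$ form
exactly one ray, and they are perfectly $H$-hardian. If there is no such $k$,
then all elements of $U$ are $H$-hardian.
\end{theorem}
\begin{proof}
Each ray in $U$ contains a germ $u$ with $I(u)=1$, that is,
\[
uu''\ =\ 2+\tfrac12(u')^2-2fu^2.
\]
By Corollary~\ref{cor:adjoin}, the ray therefore consists of $H$-hardian germs
provided its elements are comparable with all $h\in H^>$. If $I(h)\not\asymp1$,
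then $h$ is comparable with every element of $U$, by
Proposition~\ref{prop:trichotomy}(i),(ii). This proves the second statement.

Let $k\in H^>$, $I(k)\asymp1$, and use Proposition~\ref{prop:trichotomy}(iii) to
take $u\in U$ with $u\sim k$. Let $c\in\R^>$ and $h\in H^>$ with $I(h)\asymp1$;
we must compare $cu$ with $h$. Take $\tilde u\in U$ comparable with $h$ such
that $\tilde u\sim h$. Then $\tilde u/u\sim h/k\in H$ has a limit, so
$\tilde u=\tilde cu$ with $\tilde c\in\R^>$, by Lemma~\ref{lem:rigid}. If
$\tilde c=c$, then $cu=\tilde u$ is comparable with $h$. If $\tilde c\ne c$,
then $h/(cu)\to\tilde c/c\ne1$, with the same conclusion. Thus the ray $\R^>u$
consists of $H$-hardian germs.

This argument applies, with the same $k$ and $u$, to any maximal Hardy field
$M\supseteq H$ in place of $H$. So $\R^>u\subseteq M$ for all such $M$. Finally,
if $\tilde u\in U$ lies in such an $M$, then $\tilde u/u\in M$ has a limit, so
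$\tilde u\in\R^>u$ by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Replace the given Hardy field by its real closure. In both cases of
Theorem~\ref{thm:dichotomy}, some $u\in U$ is $H$-hardian. Now use
Lemma~\ref{lem:pairs} and Corollary~\ref{cor:pairs}.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\noindent
\emph{In this section $H$ is any Hardy field, $f\in H$ generates oscillation,
and $E:=\Ex(H)$.} The results of Section~\ref{sec:existence} apply to $E$.

\begin{lemma}\label{lem:WKB}
Suppose $h\in E^>$, $1/h$ is not integrable, and $I(h)\succeq1$. Then the
conclusion of Theorem~\textup{B} holds.
\end{lemma}
\begin{proof}
If $v\in E$ and $v\preceq1$, then $v'$ is integrable, so $v'\prec1/h$; that is,
$\delta(v)=hv'\prec1$. Applying this twice, starting with
$w:=I(h)^{-1/4}\preceq1$, gives $\delta^2(w)\prec1$. Hence
$I(hw^2)=1+w^3\delta^2(w)\sim1$ by \eqref{eq:Ihw}. Now apply
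Theorem~\ref{thm:dichotomy} to $E$, and use Corollary~\ref{cor:pairs}.
\end{proof}

\noindent
For $p\succ1$ in $E$, the germ $p^\dagger$ is positive and not integrable, and
\eqref{eq:IR} gives
\begin{equation}\label{eq:omega}
4I(1/p^\dagger)\ =\
\frac{4f-2(p^{\dagger\dagger})'+(p^{\dagger\dagger})^2}{(p^\dagger)^2}.
\end{equation}

\begin{proof}[Proof of Theorem~B]
We find $h$ as in Lemma~\ref{lem:WKB}. If (b) holds, apply it to $\omega=4f$.
The resulting $p$ satisfies $4I(1/p^\dagger)\ge1$ by \eqref{eq:omega}, so
$h:=1/p^\dagger$ works.

Let $\lambda$ be as in (a). Take $s\in E$ with $s'>0$ and
$(s')^\dagger=\lambda$. Subtracting a constant, we arrange $s\succ1$ or
$s\prec1$. Then $\gamma:=\abs{s^\dagger}$ is not integrable. We claim:
\begin{equation}\label{eq:claim}
\gamma\prec p^\dagger\qquad\text{for all $p\in H^{>\R}$.}
\end{equation}
Indeed, $r:=s'/p^\dagger$ satisfies
$r^\dagger=\lambda-p^{\dagger\dagger}\prec p^\dagger$, so $r'\prec s'$. If
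$s\prec1$, then $s'$ is integrable while $p^\dagger$ is not, so $r\prec1$. Thus
l'H\^opital's Rule applies whether $s\succ1$ or $s\prec1$. It gives $r\prec s$,
which is \eqref{eq:claim}.

Put $b:=R(-\lambda/2)$, so $b\in H^>$ by Lemma~\ref{lem:Sturm}, and
$I(1/s')=b/(s')^2$ by \eqref{eq:IR}. Use \eqref{eq:Ihw} with $1/s'$ and
$\abs{s}^{1/2}$ in the roles of $h$ and $w$. As $\delta(s)=1$, this yields
\[
I(1/\gamma)\ =\ b/\gamma^2-\tfrac14.
\]
If $I(1/\gamma)\succeq1$, then $h:=1/\gamma$ works. Otherwise
$b\sim\gamma^2/4$, and we take $h:=b^{-1/2}$. Then $1/h\asymp\gamma$ is not
integrable, and $F:=I(h)=R(-b^\dagger/4)/b$ lies in $H^>$. If $F\prec1$, then
$p:=1/F\in H^{>\R}$, and Lemma~\ref{lem:room} gives
$p^\dagger<4\sqrt F/h\prec\gamma$, contrary to \eqref{eq:claim}. So $F\succeq1$,
as required.
\end{proof}

\subsection*{General equations of order two}
Let $\Dx(H)$ be the Hardy field of those elements of $E$ that are differentially
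algebraic over $H$. Theorem~5.1 of \cite{Rev} asserts uniqueness when $\Dx(H)$
is $\omega$-free. We need only the defining property \cite[11.7]{ADH}: in an
$\omega$-free Hardy field, for each element $\omega$ there is an element
$p\succ1$ with
\[
\omega-2(p^{\dagger\dagger})'+(p^{\dagger\dagger})^2\ \succeq\ (p^\dagger)^2.
\]

\begin{cor}\label{cor:general}
Let $f_0,f_1\in H$, and suppose $Y''+f_0Y'+f_1Y=0$ has an oscillating solution.
Then some $H$-hardian pair parametrizes its solution space. The components of
each such pair are differentially algebraic over $H$ and lie in one Hardy field
extension of $H$. If \textup{(a)} or \textup{(b)} holds, or $\Dx(H)$ is
$\omega$-free, then all these pairs are equivalent and lie in $\Dx(H)^2$.
\end{cor}
\begin{proof}
Put $f:=f_1-\frac12f_0'-\frac14f_0^2$, and take $G\in\Dx(H)^>$ with
$G^\dagger=-f_0/2$. The given equation has solution space $GV$, and $(Gg,\phi)$
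parametrizes $GV$ iff $(g,\phi)$ parametrizes $V$. So it suffices to treat
\eqref{eq:ast}. If $(g,\phi)$ parametrizes $V$, then $I(g^2)'=0$ and
$(g^2\phi')'=0$, so $g$ and $\phi$ are differentially algebraic over $H$. If
$\Dx(H)$ is $\omega$-free, then $\omega=4f$ and \eqref{eq:omega} give $p\succ1$
in $E$ with $I(1/p^\dagger)\succeq1$, and Lemma~\ref{lem:WKB} applies. The rest
is Theorems~A and~B.
\end{proof}

\section{What if Neither (a) nor (b) Holds?}\label{sec:sharp}

\noindent
Theorem~\ref{thm:dichotomy} also recovers the sharpness of Theorem~B, shown in
\cite[Section~7]{Rev}. By Lemma~\ref{lem:rigid} and Corollary~\ref{cor:pairs},
an oscillatory equation \eqref{eq:ast} always has continuum many inequivalent
parametrizing pairs, and no Hardy field contains two inequivalent ones.

\begin{prop}
Let $H$ be a Hardy field satisfying neither \textup{(a)} nor \textup{(b)}. Then
there is an $f\in H$ generating oscillation such that every pair parametrizing
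$V$ is $H$-hardian, and none is perfectly $H$-hardian.
\end{prop}
\begin{proof}
As (b) fails, \eqref{eq:omega} gives $f\in H$ generating oscillation with
$I(1/p^\dagger)<\frac14$ for all $p\in H^{>\R}$. By the remark above and
Theorem~\ref{thm:dichotomy}, it suffices to show that no $k>0$ in $H^\rc$ has
$I(k)\asymp1$. Fix $u\in U$. By Proposition~\ref{prop:trichotomy},
$I(k)\asymp1$ is equivalent to $k\asymp u$.

Suppose $k\asymp u$. In a polynomial equation for $k$ over $H$, two nonzero
terms have the same order of growth, so $k^n\asymp k_0$ for some $n\ge1$ and
$k_0\in H^>$. Replacing $k$ by $k_0^{1/n}$, we arrange
$\lambda:=-k^\dagger\in H$. As (a) fails, some $p\in H^{>\R}$ satisfies
$\lambda-p^{\dagger\dagger}\succeq p^\dagger$. For $r:=1/(kp^\dagger)$ this says
$r^\dagger\succeq p^\dagger$, that is, $r'\succeq1/k\asymp1/u$. So $r'$ is not
integrable, and $r\succ1$. Then $1/p^\dagger=rk\succ u$, hence
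$I(1/p^\dagger)\succ1$ by Proposition~\ref{prop:trichotomy}, a contradiction.
\end{proof}

\end{document}
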